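\documentclass[11pt]{amsart}
\usepackage{amssymb, stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\fdcl}{fdcl}
\numberwithin{equation}{section}

\begin{document}

\title[Definable Closure in Randomizations: A Short Proof]{A Short Proof of the Characterization of Definable Closure in Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
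Andrews, Goldbring, and Keisler proved that in a model of the randomization $T^R$ of a complete first order theory $T$, the elements definable over a set of parameters are exactly the limits of first order definable elements. We give a short proof that takes place inside the given model and handles both sorts with one lemma about finite partitions.
\end{abstract}

\maketitle

\section{Introduction}

Keisler [Ke] associated with each complete first order theory $T$ a theory of random elements of models of $T$. Ben Yaacov and Keisler [BK] recast it as a continuous theory $T^R$, the randomization of $T$. A model of $T^R$ consists of random elements and events. For each first order formula $\varphi$, it has a map that sends a tuple $\vec a$ of random elements to the event $\ev{\varphi(\vec a)}$ that $\vec a$ satisfies $\varphi$.

Over a set $A$ of random elements there are two notions of definability. An element of either sort is \emph{definable} if the distance to it is a uniform limit of continuous formulas over $A$. An event is \emph{first order definable} if it has the form $\ev{\varphi(\vec a)}$ with $\vec a$ in $A$, and a random element is first order definable if, with probability one, it is the only solution of a formula $\varphi(u,\vec a)$ with $\vec a$ in $A$. The main result of Andrews, Goldbring, and Keisler [AGK1, Theorems 3.1.2 and 3.3.6] is that in each sort, the definable elements form the metric closure of the first order definable ones.

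In Theorem \ref{t-events} we prove this for events, and in Theorem \ref{t-elements} for random elements. Neither proof uses the other, and neither assumes that $A$ or the signature is countable. Section 4, which is not needed for these theorems, recovers the criteria of [AGK1] in terms of countable families of events, and the equality of algebraic and definable closure.

The proof in [AGK1], which is the only earlier one we know, obtains the result for events from the description of definable closure in probability algebras [BBHU, 16.7]. For random elements, it represents the model as a space of functions, proves by compactness that a definable element is pointwise definable, splits the sample space into countably many definable events, and approximates these by first order definable events. We replace all of these steps by one finite rearrangement. Besides the axioms of $T^R$ we use only perfect witnesses and quantifier elimination, both of which the earlier proof also uses.

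Here is the idea. A definable element $b$ is determined to within $\varepsilon$ by the probabilities with which it falls into the cells of some finite first order partition. Condition on which cells are nonempty, and rank the cells from most to least likely. Build an element $c$ that visits each cell after the first at times when $b$ is in the preceding cell, and visits the first cell the rest of the time. This can be done without changing the probabilities, so $c$ is close to $b$. But we can make $c$ differ from $b$ except where $b$ is the only member of the most likely cell. So ``the only member of the most likely cell'' is a first order description of $b$ that is correct with high probability.

Two devices in this argument come from [AGK1]: choosing a witness that differs from $b$ whenever possible (Lemma 3.2.8 there), and using a parameter as a default value (Theorem 3.3.6 there). Moving an event while preserving its conditional probabilities is a familiar technique for probability algebras, whose model theory is treated in [BBHU] and [BH]. Randomizations of metric structures are studied in [Be], and the results of [AGK1] are applied to independence relations in [AGK2] and [AGK3].

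\section{Preliminaries}

Our reference for continuous logic is [BBHU]. Throughout, $T$ is a complete first order theory with no one-element model, $\cu N=(\cu K,\cu B)$ is a model of $T^R$, and $A$ is a subset of $\cu K$. We write $d$ for the metric and $\cl$ for metric closure in both sorts.

\subsection{The theory $T^R$}

The set $\cu K$ of random elements has sort $\BK$, and the set $\cu B$ of events has sort $\BB$. The signature of $T^R$ consists of the two metrics, the Boolean operations $\top,\bot,\sqcap,\sqcup,\neg$ and a predicate $\mu$ on events, and a function symbol $\ev{\varphi(\cdot)}\colon\BK^n\to\BB$ for each first order formula $\varphi$ in $n$ variables. We need three facts from [BK]. The first records consequences of the axioms in Section 2 of that paper.

\begin{fact}\label{f-axioms}
\
\begin{enumerate}
\item $(\cu B,\mu)$ is an atomless probability algebra. In particular, an event $\sa E$ has subevents of every measure in $[0,\mu(\sa E)]$.
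\item $d(\sa D,\sa E)=\mu(\sa D\triangle\sa E)$ and $d(a,b)=\mu\ev{a\ne b}$.
\item The map $\ev{\cdot}$ sends connectives to the corresponding Boolean operations, and $\ev{\varphi(\vec a)}=\top$ whenever $T\models(\forall\vec v)\varphi(\vec v)$.
\end{enumerate}
\end{fact}

We say that $\varphi(\vec a)$ \emph{holds on} $\sa E$ if $\sa E\sqsubseteq\ev{\varphi(\vec a)}$. By (3), the statements that hold on a given event are closed under first order deduction in $T$.

\begin{fact}[Perfect witnesses; {[BK, Theorem 2.7]}]\label{f-witness}
Given a first order formula $\theta(u,\vec v)$ and a tuple $\vec a$ in $\cu K$, some $c\in\cu K$ satisfies $\ev{\theta(c,\vec a)}=\ev{(\exists u)\theta(u,\vec a)}$. Every event has the form $\ev{p=q}$ with $p,q\in\cu K$.
\end{fact}

\begin{fact}[Quantifier elimination; {[BK, Theorem 2.9]}]\label{f-qe}
Modulo $T^R$, each continuous formula is equivalent to a quantifier-free one.
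\end{fact}

An \emph{event term over $A$} is a term $\tau(x)$ of sort $\BB$ with parameters in $A$, where the variable $x$ may have either sort. By Facts \ref{f-axioms} (2) and \ref{f-qe}, every continuous formula $\Phi(x)$ over $A$ can be written as
\begin{equation}\label{e-qe}
\Phi(x)=F\bigl(\mu(\tau_1(x)),\ldots,\mu(\tau_m(x))\bigr)
\end{equation}
with $F$ continuous and $\tau_1,\ldots,\tau_m$ event terms over $A$.

A \emph{partition} is a finite sequence of pairwise disjoint events, possibly equal to $\bot$, whose union is $\top$. Witnesses can be chosen separately on the pieces of a partition, as in [AGK1, Lemma 2.1.8].

\begin{lemma}\label{l-glue}
Let $(\sa D_i)_{i\le n}$ be a partition, and suppose that $(\exists u)\theta_i(u,\vec a)$ holds on $\sa D_i$ for each $i$. Then there is $c\in\cu K$ such that $\theta_i(c,\vec a)$ holds on $\sa D_i$ for each $i$.
\end{lemma}

\begin{proof}
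Write $\sa D_i=\ev{p_i=q_i}$, and take a perfect witness for the formula $\bigvee_i(p_i=q_i\wedge\theta_i(u,\vec a))$.
\end{proof}

\subsection{Definability and First Order Definability}

An element $b$ of either sort is \emph{definable over $A$} if $d(x,b)$ is a uniform limit of continuous formulas with parameters in $A$. The definable events form the set $\dcl_\BB(A)$, and the definable random elements form the set $\dcl(A)$. The next definition is from [AGK1].

\begin{df}
$\fdcl_\BB(A)$ is the Boolean algebra of all events $\ev{\varphi(\vec a)}$ with $\varphi$ first order and $\vec a$ in $A$.

Call $\chi(u,\vec v)$ \emph{functional} if $T$ proves that for each $\vec v$ it has at most one solution $u$. For such a formula and for $\vec a$ in $A$, we say that $b\in\cu K$ is \emph{first order definable over $A$ on} the event $\ev{\chi(b,\vec a)}$. The set of $b$ that are first order definable over $A$ on $\top$ is denoted by $\fdcl(A)$.
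\end{df}

One half of the main result is immediate.

\begin{lemma}\label{l-easy}
$\cl(\fdcl_\BB(A))\subseteq\dcl_\BB(A)$ and $\cl(\fdcl(A))\subseteq\dcl(A)$.
\end{lemma}

\begin{proof}
The distance $d(x,\ev{\varphi(\vec a)})$ is itself a continuous formula. If $\chi$ is functional and $\ev{\chi(b,\vec a)}=\top$, then $d(x,b)$ is the formula $\mu\ev{\neg\chi(x,\vec a)}$. Finally, in either sort, $b_k\to b$ implies that $d(x,b_k)\to d(x,b)$ uniformly.
\end{proof}

\section{Definable Closure for Arbitrary Theories}

\subsection{Finite Determination and Shifting}

We will use definability only through the following consequence.

\begin{df}
An element $b$ of either sort is \emph{finitely determined over $A$} if for each $\varepsilon>0$ there are event terms $\tau_1,\ldots,\tau_m$ over $A$ such that for all $c$ of that sort,
\begin{equation}\label{e-det}
\mu(\tau_j(c))=\mu(\tau_j(b))\text{ for all }j\quad\Longrightarrow\quad d(c,b)<\varepsilon.
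\end{equation}
\end{df}

\begin{lemma}\label{l-det}
If $b$ is definable over $A$, then it is finitely determined over $A$.
\end{lemma}

\begin{proof}
Choose $\Phi$ over $A$ with $|\Phi(x)-d(x,b)|<\varepsilon/2$ for all $x$. Then $\Phi(c)=\Phi(b)$ implies $d(c,b)<\varepsilon$, so the terms in (\ref{e-qe}) will do.
\end{proof}

The next lemma is the rearrangement described in the Introduction.

\begin{lemma}[Shifting]\label{l-shift}
Let $\cu A$ be a finite subalgebra of $\cu B$, and let $(\sa B_i)_{i\le n}$ be a partition. There are partitions $(\sa D_i)_{i\le n}$ and $(\sa G_i)_{i\le n}$ such that for each $i$:
\begin{enumerate}
\item $\mu(\sa D_i\sqcap\sa C)=\mu(\sa B_i\sqcap\sa C)$ for all $\sa C\in\cu A$;
\item $\sa G_i\in\cu A$ and $\sa B_i\sqcap\sa D_i\sqsubseteq\sa G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work inside one atom $\sa C$ of $\cu A$ at a time. For this atom, renumber so that $\mu(\sa B_1\sqcap\sa C)\ge\cdots\ge\mu(\sa B_n\sqcap\sa C)$. For $i>1$, let $\sa D_i\sqcap\sa C$ be a subevent of $\sa B_{i-1}\sqcap\sa C$ of measure $\mu(\sa B_i\sqcap\sa C)$. The rest of $\sa C$ has measure $\mu(\sa B_1\sqcap\sa C)$, and we put it into $\sa D_1$. This gives (1). Since $\sa B_i\sqcap\sa D_i\sqcap\sa C=\bot$ for $i>1$, we get (2) by putting all of $\sa C$ into $\sa G_1$.
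\end{proof}

\subsection{Definability in Sort $\BB$}

Let $\sigma(\cdot)$ denote the generated $\sigma$-subalgebra of $\cu B$.

\begin{thm}\label{t-events}
$\dcl_\BB(A)=\cl(\fdcl_\BB(A))=\sigma(\fdcl_\BB(A))$.
\end{thm}

\begin{proof}
By Lemmas \ref{l-easy} and \ref{l-det}, the first equality will follow if every finitely determined event $\sa E$ lies in $\cl(\fdcl_\BB(A))$. Fix $\varepsilon>0$ and terms $\tau_j$ as in (\ref{e-det}). Each $\tau_j(x)$ is a Boolean combination of $x$ and members of one finite subalgebra $\cu A$ of $\fdcl_\BB(A)$, so its measure is determined by the numbers $\mu(x\sqcap\sa C)$ for $\sa C\in\cu A$.

Apply Lemma \ref{l-shift} to $(\sa E,\neg\sa E)$, obtaining $(\sa D,\neg\sa D)$ and $(\sa G,\neg\sa G)$. By (1) of that lemma, $d(\sa D,\sa E)<\varepsilon$. By (2), $\sa G\in\fdcl_\BB(A)$, and wherever $\sa E$ agrees with $\sa D$ it agrees with $\sa G$. Hence $d(\sa G,\sa E)\le d(\sa D,\sa E)<\varepsilon$.

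The second equality holds for any subalgebra of a probability algebra. The closure is a $\sigma$-algebra because the Boolean operations are continuous and countable unions are limits of finite ones. Conversely, $d(\sa E_k,\sa E)\le2^{-k}$ for all $k$ implies $\sa E=\bigsqcap_m\bigsqcup_{k\ge m}\sa E_k$.
\end{proof}

\subsection{Definability in Sort $\BK$}

We now apply the same lemma to a random element.

\begin{thm}\label{t-elements}
$\dcl(A)=\cl(\fdcl(A))$.
\end{thm}

\begin{proof}
By Lemmas \ref{l-easy} and \ref{l-det}, it is enough to show that every finitely determined $b\in\cu K$ lies in $\cl(\fdcl(A))$. Fix $0<\varepsilon<1$. The terms in (\ref{e-det}) have the form $\ev{\varphi_i(x,\vec a)}$, $i\le n$, for a single tuple $\vec a$ in $A$. Passing to Boolean combinations, we may assume that the formulas $\varphi_i(u,\vec v)$ are mutually exclusive and exhaustive. Apply Lemma \ref{l-shift} to the partition $\sa B_i=\ev{\varphi_i(b,\vec a)}$ and the algebra $\cu A$ generated by the events $\ev{(\exists u)\varphi_i(u,\vec a)}$, obtaining $(\sa D_i)$ and $(\sa G_i)$.

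\emph{Moving $b$.} The event $\ev{\neg(\exists u)\varphi_i(u,\vec a)}$ belongs to $\cu A$ and is disjoint from $\sa B_i$, so by Lemma \ref{l-shift} (1) it is disjoint from $\sa D_i$. Thus $\varphi_i(u,\vec a)$ has a solution on $\sa D_i$. A formula with a solution has either exactly one solution or a solution different from $b$. So Lemma \ref{l-glue} gives $c\in\cu K$ such that for each $i$,
\begin{equation}\label{e-c}
\varphi_i(c,\vec a)\wedge\bigl(c=b\rightarrow(\exists!w)\varphi_i(w,\vec a)\bigr)\quad\text{holds on }\sa D_i.
\end{equation}
As the $\varphi_i$ are mutually exclusive, $\ev{\varphi_i(c,\vec a)}=\sa D_i$. Since $\mu(\sa D_i)=\mu(\sa B_i)$, (\ref{e-det}) gives $\mu\ev{c=b}>1-\varepsilon$.

\emph{Defining $b$ where it did not move.} The $\sa G_i$ are disjoint members of $\cu A$, so $\sa G_i=\ev{\psi_i(\vec a)}$ for some mutually exclusive formulas $\psi_i(\vec v)$. The formula
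$$\chi(u,\vec v):=\bigvee_{i\le n}\bigl(\psi_i(\vec v)\wedge\varphi_i(u,\vec v)\wedge(\exists!w)\varphi_i(w,\vec v)\bigr)$$
is then functional. By (\ref{e-c}), both $\varphi_i(b,\vec a)$ and $(\exists!w)\varphi_i(w,\vec a)$ hold on $\sa D_i\sqcap\ev{c=b}$. In particular this event is contained in $\sa B_i\sqcap\sa D_i\sqsubseteq\sa G_i$, so $\psi_i(\vec a)$ holds on it as well. Therefore $\ev{c=b}\sqsubseteq\ev{\chi(b,\vec a)}$, and $\mu\ev{\chi(b,\vec a)}>1-\varepsilon$.

\emph{Making the definition total.} If $A\ne\emptyset$, we may assume that $\vec a$ is nonempty, and we let $\chi'$ be $\chi\vee(u=v_1\wedge\neg(\exists w)\chi(w,\vec v))$. If $A=\emptyset$, then $(\exists u)\chi$ is a sentence of positive probability, so it follows from the complete theory $T$, and we let $\chi'$ be $\chi$. In both cases $T\models(\forall\vec v)(\exists!u)\chi'$. A perfect witness $b'$ for $\chi'(u,\vec a)$ belongs to $\fdcl(A)$ and equals $b$ on $\ev{\chi(b,\vec a)}$, so $d(b',b)<\varepsilon$.
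\end{proof}

\section{Some Consequences}

\subsection{Countable Families of Events}

In [AGK1], the equivalence of (1) and (3) below is Theorem 3.3.1, and is a step toward the main result. Here it comes afterwards.

\begin{cor}\label{c-partition}
For $b\in\cu K$, the following are equivalent:
\begin{enumerate}
\item $b\in\dcl(A)$;
\item $b$ is first order definable over $A$ on each of countably many events with union $\top$, and $\fdcl_\BB(A\cup\{b\})\subseteq\dcl_\BB(A)$;
\item there are pairwise disjoint events $\sa E_k\in\dcl_\BB(A)$, $k\in\BN$, such that $\sum_k\mu(\sa E_k)=1$ and $b$ is first order definable over $A$ on each $\sa E_k$.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: By Theorem \ref{t-elements}, $b=\lim_k b_k$, where $\ev{\chi_k(b_k,\vec a_k)}=\top$ for some functional $\chi_k$ and some $\vec a_k$ in $A$. The events $\ev{\chi_k(b,\vec a_k)}=\ev{b=b_k}$ have union $\top$. For $\vec a$ in $A$, any event $\ev{\theta(b,\vec a)}$ is the limit of the events
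$$\ev{\theta(b_k,\vec a)}=\ev{(\exists u)(\chi_k(u,\vec a_k)\wedge\theta(u,\vec a))}\in\fdcl_\BB(A),$$
so it belongs to $\dcl_\BB(A)$.

$(2)\Rightarrow(3)$: List the given events as $\ev{\chi_k(b,\vec a_k)}$, $k\in\BN$, with $\chi_k$ functional, and put $\sa E_k=\ev{\chi_k(b,\vec a_k)\wedge\bigwedge_{j<k}\neg\chi_j(b,\vec a_j)}$. The formula used here is again functional, and $\sa E_k\in\fdcl_\BB(A\cup\{b\})\subseteq\dcl_\BB(A)$.

$(3)\Rightarrow(1)$: Write $\sa E_k=\ev{\chi_k(b,\vec a_k)}$ with $\chi_k$ functional and $\vec a_k$ in $A$. On $\sa E_k$, $x=b$ is equivalent to $\chi_k(x,\vec a_k)$, so
$$d(x,b)=\sum_k\mu\bigl(\sa E_k\sqcap\ev{\neg\chi_k(x,\vec a_k)}\bigr).$$
Keep the terms with $k<m$, use Theorem \ref{t-events} to replace each of these $\sa E_k$ by a member of $\fdcl_\BB(A)$ within distance $1/m^2$, and truncate the sum at $1$. The result is a continuous formula over $A$ that is uniformly within $1/m+\sum_{k\ge m}\mu(\sa E_k)$ of $d(x,b)$.
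\end{proof}

\begin{rmk}
Suppose the signature is countable and random elements are represented by functions into a model of $T$. For countable $A_0\subseteq A$, the sample points at which the value of $b$ is definable from the values of $A_0$ form the union of the events $\ev{\chi(b,\vec a)}$ with $\chi$ functional and $\vec a$ in $A_0$. So the first clause of (2) is pointwise definability over a countable subset of $A$, and $(1)\Leftrightarrow(2)$ is [AGK1, Corollary 3.3.5].
\end{rmk}

\subsection{Algebraic Closure}

An element $b$ is \emph{algebraic over $A$} if it belongs to a compact set $Z$ such that $d(x,Z)$ is a uniform limit of continuous formulas over $A$. The next result is due to Ben Yaacov [Be]. We use the idea of mixing along an independent event from [AGK1, Proposition 3.3.7], but need only one such event and no saturation.

\begin{prop}
In either sort, an element that is algebraic over $A$ is definable over $A$.
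\end{prop}

\begin{proof}
Let $b\in Z$ be as above. By Lemma \ref{l-easy} and the proofs of Theorems \ref{t-events} and \ref{t-elements}, it suffices to show that $b$ is finitely determined over $A$. Given $\varepsilon>0$, choose $\Phi$ as in (\ref{e-qe}) with $|\Phi(x)-d(x,Z)|<\varepsilon/8$ for all $x$, and choose a finite $\varepsilon/4$-net $Z_0$ in $Z$. Any $y$ with $\Phi(y)=\Phi(b)$ satisfies $d(y,z)<\varepsilon/2$ for some $z\in Z_0$.

Suppose that $\mu(\tau_j(c))=\mu(\tau_j(b))$ for all $j$. Consider the terms $\tau_j(x)$ together with the terms $\ev{x\ne z}$ (in sort $\BB$, the terms $x\triangle z$) for $z\in Z_0$. Their values at $b$ and $c$ generate a finite algebra. Let $\sa H$ be an event containing half the measure of each atom of this algebra, and let $y$ agree with $b$ on $\sa H$ and with $c$ on $\neg\sa H$. For each of our terms, the measure at $y$ is the average of the measures at $b$ and $c$. Hence $\Phi(y)=\Phi(b)$, and for some $z\in Z_0$,
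$$d(b,c)\le d(b,z)+d(c,z)=2d(y,z)<\varepsilon.$$
This proves (\ref{e-det}).
\end{proof}

\section*{References}

[AGK1] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Definable Closure in Randomizations. Annals of Pure and Applied Logic 166 (2015), 325--341. Statement numbers refer to arXiv:1304.7797.

[AGK2] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Independence in Randomizations. arXiv:1610.09270.

[AGK3] Uri Andrews, Isaac Goldbring, and H. Jerome Keisler. Algebraic Independence Relations in Randomizations. arXiv:1703.10913.

[Be] Ita\"{\i} Ben Yaacov. On Theories of Random Variables. Israel Journal of Mathematics 194 (2013), 957--1012.

[BBHU] Ita\"{\i} Ben Yaacov, Alexander Berenstein, C. Ward Henson, and Alexander Usvyatsov. Model Theory for Metric Structures. In Model Theory with Applications to Algebra and Analysis, Vol.~2, London Math. Society Lecture Note Series 350 (2008), 315--427.

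[BH] Alexander Berenstein and C. Ward Henson. Model Theory of Probability Spaces. arXiv:2302.01519.

[BK] Ita\"{\i} Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Mathematici 1 (2009), 197--223.

[Ke] H. Jerome Keisler. Randomizing a Model. Advances in Mathematics 143 (1999), 124--158.

\end{document}
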